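\documentclass[onecolumn]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}

\begin{document}

\title{A linked-cluster form of Wick's theorem for the canonical ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For free fermions or bosons in the grand canonical ensemble, Wick's theorem states that all connected functions of two or more particles vanish. This is no longer true at fixed particle number. Sch\"onhammer expressed the canonical $m$-particle functions through the mean occupation numbers, provided that the energies involved differ, and evaluated the deviations from Wick's theorem for two models. Here the restriction on the energies is removed and the deviations are determined for arbitrary spectra and both statistics. We prove optimal bounds on the Wick ratio. We also show that the connected $m$-particle function is suppressed by the power $m-1$ of a single parameter, the suitably scaled variance of the grand canonical particle number. This bound is uniform in the spectrum, the temperature, the particle number and $m$, and it is optimal up to one numerical constant. As an application of the method, canonical perturbation theory for interacting lattice fermions is shown to converge in a disc which does not shrink with the volume.
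\end{abstract}

\maketitle

\section{Introduction}

Thermal averages for an ideal Fermi or Bose gas are easy to calculate as long as the particle number may fluctuate, because Wick's theorem reduces them to the one-particle function. A closed system, such as a cloud of trapped atoms, has a fixed number $N$ of particles. This constraint correlates all one-particle states, and both Wick's theorem and the usual linked-cluster expansion are lost.

Tsutsui and Kita wrote the canonical $m$-particle functions as sums over partition functions \cite{TK}. Sch\"onhammer then reduced them to the mean occupation numbers for pairwise different one-particle energies, and studied the deviations from Wick's theorem for two fermionic models \cite{KS}. Giraud, Grabsch and Texier obtained this reduction for both statistics \cite{GGT}. Barghathi, Yu and Del Maestro included degenerate spectra by means of auxiliary partition functions \cite{BYD} (see also Ref.~\cite{Antonelli}). These identities do not show how large the deviations are. For that question there are formal expansions in the inverse system size \cite{BE,Wellenhofer,LPV,Kosov} and, for fermions and fixed $m$, rigorous results from sampling theory \cite{Hajek,AGL,BLR,BAT,CC}.

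Section II collects the earlier results with which we compare. In section III we first extend the formula of Ref.~\cite{KS} to arbitrary degeneracies, with the mean occupation numbers of the $N$-particle system as the only many-body input. We then find the extreme values of the Wick ratio. Our central result, Eqs.~(\ref{main1}) and (\ref{main2}), gives the size and the leading term of every connected function. It implies that Wick's theorem survives up to a definite order $m$, which we determine. In section IV we return to the models of Ref.~\cite{KS} and prove a linked-cluster theorem for interacting lattice fermions at fixed $N$. The longer proofs are given in the appendices.

\section{Known results for noninteracting particles in the two ensembles}

We consider $H_0=\sum_i\epsilon_ic_i^\dagger c_i$ with $\epsilon_0\le\epsilon_1\le\dots$ and put $x_i=e^{-\beta\epsilon_i}$. We assume only that $\sum_ix_i<\infty$, that $N\ge1$ and, for fermions, that there are more than $N$ one-particle states. With $\zeta=-1$ for fermions and $\zeta=1$ for bosons, the grand canonical partition function and occupation numbers at fugacity $z$ are
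\begin{equation}
\Xi(z)=\sum_nZ_nz^n=\prod_i(1-\zeta x_iz)^{-\zeta},\qquad
F_i(z)=\frac{x_iz}{1-\zeta x_iz}.
\end{equation}
The canonical partition functions $Z_n$ form a convolution of log-concave sequences, so that
\begin{equation}\label{logconcave}
Z_n^2\ge Z_{n-1}Z_{n+1}.
\end{equation}
Let $z_0=e^{\beta\mu}$ be fixed by $\sum_iF_i(z_0)=N$, with $x_0z_0<1$ for bosons. We write
\begin{equation}
f_i=F_i(z_0),\qquad v_i=f_i(1+\zeta f_i),\qquad D=\sum_iv_i .
\end{equation}
Thus $D$ is the grand canonical variance of the particle number ${\cal N}$.

Canonical averages follow from grand canonical ones by the Darwin--Fowler projection \cite{DF}
\begin{equation}\label{L}
L_N[X]=\frac{1}{Z_N}\,[z^N]\,\Xi(z)X(z),
\end{equation}
where $[z^N]$ extracts a Taylor coefficient. Applied to Wick's theorem it gives
\begin{equation}\label{G}
\langle c^\dagger_{k_1}\cdots c^\dagger_{k_m}c_{l_m}\cdots c_{l_1}\rangle_c
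={\det}_\zeta(\delta_{k_il_j})\,G_{l_1\dots l_m},\qquad
G_{l_1\dots l_m}=L_N[F_{l_1}\cdots F_{l_m}].
\end{equation}
Here ${\det}_\zeta$ is the determinant for fermions and the permanent for bosons. For fermions the $l_i$ are always taken to be different states, while for bosons they may coincide. For different states $G_{l_1\dots l_m}=\langle n_{l_1}\cdots n_{l_m}\rangle_c$. We abbreviate $\bar n_l=G_l$.

If the energies are pairwise different, one has \cite{KS,GGT}
\begin{equation}\label{old}
G_{l_1\dots l_m}=\sum_{i=1}^m\bar n_{l_i}\prod_{j\ne i}
\frac{x_{l_j}}{\zeta(x_{l_i}-x_{l_j})}.
\end{equation}
This expression is singular for equal energies. The correlations within one degenerate level are given in Eq.~(48) of Ref.~\cite{BYD} as sums over the partition functions of smaller systems.

The deviation from Wick's theorem is measured by the Wick ratio \cite{KS}
\begin{equation}
r_W^{l_1\dots l_m}=\frac{G_{l_1\dots l_m}}{\bar n_{l_1}\cdots\bar n_{l_m}} .
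\end{equation}
For different states $r_W\le1$ is known \cite{JP,Suto}. The fermionic occupation numbers have the distribution which statisticians call rejective sampling. For fixed $m$ and $D\to\infty$ it obeys
\begin{equation}\label{hajek}
r_W^{l_1\dots l_m}=1-\frac1D\sum_{i<j}(1-f_{l_i})(1-f_{l_j})+O(D^{-2}),
\end{equation}
as shown by Boistard, Lopuha\"a and Ruiz-Gazen \cite{BLR}, who extended work of H\'ajek \cite{Hajek}. Under regularity assumptions the central moments of fixed order $m$ decay as the power $\lceil m/2\rceil$ of the inverse system size \cite{AGL}.

\section{Substitutes for Wick's theorem}

\subsection{General remarks}

By Eq.~(\ref{G}), the canonical $m$-particle density matrix and its Wick approximation are diagonal in the same basis. The $r_W$ are the ratios of their eigenvalues. A bound on $r_W$ for all indices therefore also bounds
\begin{equation}
\frac{\langle c^\dagger_{\alpha_1}\cdots c^\dagger_{\alpha_m}c_{\alpha_m}\cdots c_{\alpha_1}\rangle_c}
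{{\det}_\zeta(\langle c^\dagger_{\alpha_i}c_{\alpha_j}\rangle_c)}
\end{equation}
for arbitrary orbitals $\alpha_i$, and in particular for the density correlations in position space.

Finer information is contained in the connected functions $\kappa$, defined by
\begin{equation}\label{cumulants}
G_{l_1\dots l_m}=\sum_\pi\prod_{B\in\pi}\kappa_B .
\end{equation}
The sum runs over the partitions of $\{1,\dots,m\}$, and $\kappa_B$ carries the indices $l_i$ with $i\in B$. By the Laplace expansion, ${\det}_\zeta(\delta_{k_il_j})\kappa_{l_1\dots l_m}$ is the usual truncated expectation value of the operator in Eq.~(\ref{G}). Wick's theorem would mean $\kappa_{l_1\dots l_m}=0$ for all $m\ge2$.

We shall also need the sum rule which expresses ${\cal N}=N$. Applying $z\partial_z$ to $\Xi X$ in Eq.~(\ref{L}) gives
\begin{equation}\label{sumrule}
L_N\Big[z\partial_zX+X\sum_iF_i\Big]=NL_N[X].
\end{equation}

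\subsection{Degenerate spectra}

Particle number conservation was used in Ref.~\cite{KS} to obtain the degenerate pair correlations of a two-band model. We show that it closes the hierarchy for every spectrum and every $m$.

Let $a$ be a level with Boltzmann factor $x_a$ and degeneracy $g$, and put $M_k=L_N[F_a^k]$. Primed sums and products run over all states $j$ outside this level. For such a state, elimination of $z$ in favour of $t=1/F_a$ gives
\begin{equation}\label{moebius}
F_j=\frac{x_j}{\zeta(x_a-x_j)+x_at}=-\frac{u_j+\zeta}{1-u_jt},\qquad
u_j=\frac{\zeta x_a}{x_j-x_a}.
\end{equation}
Equivalently $F_jF_a=u_jF_j-(u_j+\zeta)F_a$, and by iteration
\begin{equation}
F_jF_a^k=u_j^kF_j-(u_j+\zeta)\sum_{p=1}^ku_j^{k-p}F_a^p .
\end{equation}
We insert $X=F_a^k$ into Eq.~(\ref{sumrule}) and use $z\partial_zF_a=F_a(1+\zeta F_a)$. The result is
\begin{equation}\label{recursion}
(g+\zeta k)M_{k+1}=(N-k)M_k+\sum_{p=1}^kM_p{\sum_j}'(u_j+\zeta)u_j^{k-p}-{\sum_j}'u_j^k\bar n_j .
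\end{equation}
The sums converge because $u_j+\zeta=O(x_j)$.

This recursion can be solved in closed form. For the formal series $Y_a(t)=\sum_{k\ge0}M_{k+1}t^k$ it reads
\begin{equation}\label{ode}
\zeta(1+\zeta t)\,tY_a'+\Big[g-(N-1)t-t{\sum_j}'\frac{u_j+\zeta}{1-u_jt}\Big]Y_a=b(t),\qquad
b(t)=N-{\sum_j}'\frac{\bar n_j}{1-u_jt}.
\end{equation}
With the integrating factor
\begin{equation}
E(t)=(1+\zeta t)^{1-N-\zeta g}\,{\prod_j}'\Big(\frac{1-u_jt}{1+\zeta t}\Big)^{\zeta}
\end{equation}
Eq.~(\ref{ode}) becomes $(g+\zeta t\partial_t)(EY_a)=Eb/(1+\zeta t)$. Suppose that $m_a\ge1$ of the indices $l_i$ belong to the level $a$. For fermions $m_a\le g$, so $g+\zeta p\ne0$ for $p<m_a$ in both statistics. Hence
\begin{equation}\label{Y}
Y_a(t)=\frac1{E(t)}\sum_{p=0}^{m_a-1}\frac{t^p}{g+\zeta p}\,
[\tau^p]\frac{E(\tau)b(\tau)}{1+\zeta\tau}+O(t^{m_a}).
\end{equation}

It remains to separate the levels. The rational function $F_{l_1}\cdots F_{l_m}$ has one pole for each level involved. Its principal part there, taken in the variable $t$, is a polynomial in $F_a$ without constant term, with coefficients given by Eq.~(\ref{moebius}). After subtraction of all principal parts the function has no pole, is bounded at infinity and vanishes at $z=0$. It is therefore zero. Applying $L_N$ we arrive at
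\begin{equation}\label{exact}
G_{l_1\dots l_m}=\sum_a\,[t^{m_a-1}]\;Y_a(t)\prod_{i:\,x_{l_i}\ne x_a}
\frac{x_{l_i}}{\zeta(x_a-x_{l_i})+x_at}.
\end{equation}

Eqs.~(\ref{Y}) and (\ref{exact}) express every $m$-particle expectation value linearly through the $\bar n_j$ of the $N$-particle system, for any spectrum. No partition function occurs, and the number of terms does not grow with $N$. If all $m_a=1$, only $Y_a(0)=\bar n_a$ enters and Eq.~(\ref{old}) is recovered.

\subsection{The range of the Wick ratio}

In the models of Ref.~\cite{KS} the deviations are largest for states which are empty at $T=0$. We show that this is a general property of fermions, and that bosons behave in the opposite way. Let $2\le m\le N$. Since $G_{l_1\dots l_m}/\prod_ix_{l_i}=L_N[z^m\prod_i(1-\zeta x_{l_i}z)^{-1}]$, the Wick ratio tends to
\begin{equation}\label{R}
R_m=\frac{Z_{N-m}Z_N^{m-1}}{Z_{N-1}^m}
\end{equation}
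when all $x_{l_i}\to0$.

We begin with fermions. Let $P_n(S)$ be the probability that all states of a set $S$ are occupied in an $n$-particle system. It does not decrease with $n$. For a single state $l$ this follows from $P_n(l)=x_lZ'_{n-1}/(Z'_n+x_lZ'_{n-1})$ and Eq.~(\ref{logconcave}), where the prime denotes the system without $l$. For larger sets it follows inductively from $P_n(S)=P_n(l)P'_{n-1}(S\setminus l)$.

For $i\notin S$, the conditional probability $G_{Si}/\bar n_i$ equals $P_{N-1}(S)$ for the system without $i$. The quantity $G_S$ is a weighted mean of this number and of $P_N(S)$ for the same system. Therefore
\begin{equation}\label{negative}
G_{Si}\le G_S\,\bar n_i .
\end{equation}
If $j\notin S$ is a further state and a double prime denotes the removal of $i$ and $j$, then
\begin{equation}
\frac{G_{Si}}{\bar n_i}=\frac{Z''_{N-1}P''_{N-1}(S)+x_jZ''_{N-2}P''_{N-2}(S)}{Z''_{N-1}+x_jZ''_{N-2}} .
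\end{equation}
The expression for $G_{Sj}/\bar n_j$ has $x_i$ in place of $x_j$. For $x_i\ge x_j$ it puts more weight on the smaller probability. Thus $r_W$ cannot increase when a state is replaced by one of higher energy. We add $m$ states with Boltzmann factor $x$ to the spectrum, move all indices to them and let $x\to0$. Together with Eq.~(\ref{negative}) this yields
\begin{equation}\label{rangeF}
R_m\le r_W^{l_1\dots l_m}\le1\qquad\mbox{(fermions)}.
\end{equation}

For bosons, $L_n[z^k]=Z_{n-k}/Z_n$ does not decrease with $n$, by Eq.~(\ref{logconcave}). The same is then true of $L_n[X]$ for any product $X$ of the $F_l$, since its Taylor coefficients are nonnegative. Now
\begin{equation}
\frac{L_N[F_iX]}{L_N[F_i]}=\frac{\sum_{k=1}^Nx_i^kZ_{N-k}L_{N-k}[X]}{\sum_{k=1}^Nx_i^kZ_{N-k}} .
\end{equation}
This proves Eq.~(\ref{negative}) for bosons. Moreover a smaller $x_i$ in $F_i$ shifts the weight to smaller $k$. Thus $r_W$ cannot decrease when a state is replaced by one of higher energy. Its minimum is $r_W^{0\dots0}=\langle\binom{n_0}{m}\rangle_c/\bar n_0^m$.

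To bound this minimum, write $x_i^{n_i}=\int_0^\infty d\tau_i\,e^{-\tau_i}(x_i\tau_i)^{n_i}/n_i!$ for every state. The canonical distribution then appears as a mixture of multinomial ones. Hence $n_0$ is binomially distributed with $N$ trials and a random success probability $p$ of mean $\bar n_0/N$. Jensen's inequality gives $\langle\binom{n_0}{m}\rangle_c=\binom Nm\langle p^m\rangle\ge\binom Nm(\bar n_0/N)^m$, and we obtain
\begin{equation}\label{rangeB}
\binom Nm N^{-m}\le r_W^{0\dots0}\le r_W^{l_1\dots l_m}\le R_m\le1\qquad\mbox{(bosons)}.
\end{equation}

The bound $R_m$ in Eqs.~(\ref{rangeF}) and (\ref{rangeB}) is optimal for each individual system with infinitely many states. The first bound in Eq.~(\ref{rangeB}) is reached for $T\to0$ if the lowest level is nondegenerate.

\subsection{The connected functions}

The parameter which controls the size of the deviations is
\begin{equation}
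\Lambda=D/\lambda^2,\qquad \lambda=1\ \mbox{(fermions)},\qquad \lambda=1+f_0\ \mbox{(bosons)}.
\end{equation}
It measures how many states share the particle number fluctuations. For bosons it drops to order one when a single condensate mode dominates $D$. We also define $\kappa^{(0)}_l=f_l$ and
\begin{equation}\label{tree}
\kappa^{(0)}_{l_1\dots l_m}=(-1)^{m-1}\frac{\partial^{m-2}}{\partial N^{m-2}}\,
\frac{v_{l_1}\cdots v_{l_m}}{D}\qquad(m\ge2).
\end{equation}
Here $\partial/\partial N=(\beta D)^{-1}\partial/\partial\mu$ acts on grand canonical quantities.

The following statement takes the place of Wick's theorem. {\it There is a numerical constant $C$ such that, for both statistics, all spectra, temperatures and particle numbers, all $m\ge2$ and all indices,}
\begin{eqnarray}
|\kappa_{l_1\dots l_m}|&\le&\frac{(Cm)^m}{\Lambda^{m-1}}\prod_{i=1}^m\frac{v_{l_i}}{\lambda},\label{main1}\\
|\kappa_{l_1\dots l_m}-\kappa^{(0)}_{l_1\dots l_m}|&\le&\frac{(Cm)^m}{\Lambda^{m}}\prod_{i=1}^m\frac{v_{l_i}}{\lambda}.\label{main2}
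\end{eqnarray}
{\it The second inequality also holds for $m=1$.} The proof is given in appendix A, where no attempt is made to find a good value of $C$.

Terms of the type (\ref{tree}) occur in the formal expansions of Refs.~\cite{BE,Wellenhofer,LPV}. What is new is the control of all orders at once, without a thermodynamic limit and without assumptions on the spectrum. By comparison, Eq.~(\ref{hajek}) gives only $\kappa=O(D^{-2})$ for fixed $m\ge3$, and the moment estimates of Ref.~\cite{AGL} give the power $\lceil m/2\rceil$ instead of $m-1$.

Eq.~(\ref{main1}) is optimal apart from the value of $C$. To see this, take a single level and let $g\to\infty$ at fixed $N$. Then $g^mG_{l_1\dots l_m}\to N(N-1)\cdots(N-m+1)$, with exponential generating function $(1+t)^N$. Its logarithm gives $g^m\kappa_{l_1\dots l_m}\to(-1)^{m-1}(m-1)!\,N$. Since $gv_l\to N$, $\lambda\to1$ and $\Lambda\to N$, Eq.~(\ref{main1}) becomes an equality if $(Cm)^m$ is replaced by $(m-1)!\ge(m/2e)^m$.

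Because the bounds are uniform in $m$, the sum in Eq.~(\ref{cumulants}) can be exponentiated. Appendix B shows that there are numerical constants $C_1$ and $C_2$ with
\begin{equation}\label{ratio}
\Big|\ln r_W^{l_1\dots l_m}+\frac1D\sum_{i<j}(1+\zeta f_{l_i})(1+\zeta f_{l_j})\Big|
\le C_2\frac{m^3}{\Lambda^2}\qquad\mbox{for }2\le m\le\Lambda/C_1 .
\end{equation}
This extends Eq.~(\ref{hajek}) to bosons and to orders proportional to $\Lambda$. For bosons, and for fermions with infinitely many states, $\sup_l(1+\zeta f_l)=\lambda$ is attained or approached by all $m$ indices together. In these cases
\begin{equation}
\inf_{l_1\dots l_m}r_W^{l_1\dots l_m}=\exp\Big[-\frac{m(m-1)}{2\Lambda}+O\Big(\frac{m^3}{\Lambda^2}\Big)\Big]
\end{equation}
in the same range of $m$. By Eq.~(\ref{negative}) the infimum does not increase with $m$. Along any sequence of such systems with $\Lambda\to\infty$, Wick's theorem therefore holds for the $m$-particle density matrix with uniformly vanishing relative error {\it if and only if} $m^2/\Lambda\to0$.

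\section{Applications}

We first compare the general results with the two models of Ref.~\cite{KS}. We then turn to perturbation theory, the main use of Wick's theorem.

\subsection{Harmonically trapped fermions in one dimension}

For $\epsilon_i=i\Delta$ and $q=e^{-\beta\Delta}$ one has $Z_n=q^{n(n-1)/2}/\prod_{k=1}^n(1-q^k)$. Eqs.~(\ref{R}) and (\ref{rangeF}) give
\begin{equation}
\inf_{l_1\dots l_m}r_W^{l_1\dots l_m}=q^{m(m-1)/2}\prod_{k=1}^{m-1}\frac{1-q^{N-k}}{1-q^N}.
\end{equation}
The high-energy limits $q$ and $q^3$ of Ref.~\cite{KS} are the cases $m=2$ and $m=3$ with $N\to\infty$. They are now seen to bound the Wick ratio for all states, in any basis.

\subsection{Semiconductor with two flat bands}

In this model $N$ fermions occupy two $N$-fold degenerate levels $v$ and $c$, separated by a gap $\Delta$. Let $q=e^{-\beta\Delta}$, and let $M_k$ be the probability that $k$ given conduction band states are occupied. Eq.~(\ref{sumrule}) gives $NL_N[F_vF_c^k]=(N-k)(M_k-M_{k+1})$, and Eq.~(\ref{moebius}) gives $(1-q)F_vF_c=F_c-qF_v$. The recursion (\ref{recursion}) thus takes the form
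\begin{equation}
(1-q)(N-k)(M_k-M_{k+1})=NM_k-q(N-k+1)(M_{k-1}-M_k).
\end{equation}
It determines $M_2,\dots,M_N$ from $M_0=1$ and $M_1=\bar n_c$. Its first step is the relation found in Ref.~\cite{KS}.

Here $f_c=1-f_v=1/(e^{\beta\Delta/2}+1)$ and $D=2Nf_cf_v$. Up to errors $O(D^{-2})$, Eq.~(\ref{ratio}) yields
\begin{equation}
\ln r_W^{cc}=-\frac{e^{\beta\Delta/2}}{2N},\qquad
\ln r_W^{cv}=-\frac1{2N},\qquad
\ln r_W^{vv}=-\frac{e^{-\beta\Delta/2}}{2N}.
\end{equation}
At low temperature the largest deviation is therefore set by the number $Ne^{-\beta\Delta/2}$ of excited carriers, as long as this number is large.

\subsection{Weakly interacting lattice fermions}

Let $H=H_0+UV$ describe fermions in $\Omega$ orbitals on a lattice of fixed dimension. The hopping in $H_0$ and the number-conserving two-particle interaction $V$ have bounded strength and range. Translation invariance is not needed. We fix $\beta<\infty$ and $\nu_0>0$, and allow all fillings $\nu_0\le N/\Omega\le1-\nu_0$. The quantities $\mu$, $z_0$ and $D$ refer to $U=0$.

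Grand canonical perturbation theory is known to converge \cite{PS,Chen}. We use this fact in the form given in Ref.~\cite{Chen}, Theorem 1.1 and the estimate underlying it. Let $W=\sum_Pw_P\Psi_P$, where the $\Psi_P$ are monomials of bounded range with equally many creation and annihilation operators. Then the term of order $k\ge1$ in $W$ of $\ln{\rm Tr}\,e^{-\beta(H_0-\mu{\cal N}+W)}$ is bounded by
\begin{equation}\label{gcbound}
\Omega\,\big(C_3\max_P|w_P|\big)^k .
\end{equation}
The constant $C_3$ depends on $\beta$ and on the local bounds, but not on $\Omega$.

This bound rests on Wick's theorem. For the canonical series there are formal linked-cluster expansions \cite{BE,Wellenhofer} and sum-over-states recursions \cite{Hirata}. Convergence uniformly in the volume is known for dilute classical gases \cite{PT}, but we are not aware of such a result for interacting fermions.

In appendix C we prove the following. {\it There are $U_0>0$ and $\Omega_0$, independent of $\Omega$ and $N$, such that for $\Omega\ge\Omega_0$ and complex $|U|\le U_0$ the canonical partition function $Z_N(U)$ has no zeros, and}
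\begin{equation}\label{interacting}
\ln Z_N(U)=\big[\ln\Xi(z_*,U)-N\ln z_*\big]-\tfrac12\ln(2\pi D)+{\cal E}(U),\qquad|{\cal E}(U)|\le1 .
\end{equation}
{\it Here $z_*(U)$ is the solution of $z\partial_z\ln\Xi(z,U)=N$ near $z_0$, and all terms are analytic in $U$. For $k\ge1$ the coefficient of $U^k$ in $\ln Z_N$ is at most $\Omega U_0^{-k}$ in modulus.}

All contributions growing faster than the volume therefore cancel, and the remaining series converges in a fixed disc. By Cauchy's estimate for ${\cal E}$, its $k$th coefficient differs from that of the linked grand canonical series at fixed mean particle number by at most $U_0^{-k}$, whatever the volume.

\section{Summary}

The reduction of canonical $m$-particle functions to mean occupation numbers holds for every spectrum in the form of Eqs.~(\ref{Y}) and (\ref{exact}). The Wick ratio is monotonic in each one-particle energy, in opposite directions for fermions and bosons, which leads to the optimal bounds (\ref{rangeF}) and (\ref{rangeB}). The connected functions obey Eqs.~(\ref{main1}) and (\ref{main2}) in every ideal gas, and for large $\Lambda$ Wick's theorem remains accurate for $m\ll\sqrt\Lambda$. For interacting lattice fermions at positive temperature, the same method shows that the canonical perturbation series is extensive order by order and converges uniformly in the volume.

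\appendix

\section{Proof of Eqs.~(\ref{main1}) and (\ref{main2})}

We construct a generating function of the $\kappa$ which has no zeros for sources of total size up to a multiple of $\Lambda$. Cauchy's estimate for its logarithm then gives all orders at once.

\subsection{Scaling and choice of the contour}

Put $z=z_0e^{s/\lambda}$ and $y=e^{s/\lambda}-1$. Then
\begin{equation}
F_i(z)=f_i+\frac{v_i}{\lambda}h_i(s),\qquad h_i(s)=\frac{\lambda y}{1-\zeta f_iy},
\end{equation}
\begin{equation}
\Phi(s)\equiv\frac{\Xi(z)z^{-N}}{\Xi(z_0)z_0^{-N}}=e^{-Ns/\lambda}\prod_i(1-\zeta f_iy)^{-\zeta}=e^{\Lambda\phi(s)},
\qquad\phi'=\sum_i\frac{v_i}{D}h_i,\qquad\phi(0)=0 .
\end{equation}
Note that $\phi'$ is a weighted mean of the $h_i$. For $|s|\le1/2$ one has $|f_iy|\le|\lambda y|\le e^{1/2}-1<2/3$, so $h_i$ is analytic and bounded by $2$. Also $h_i(0)=0$ and $h_i'(0)=1$. By Cauchy's estimates there is a numerical constant $0<r_1\le1/4$ with
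\begin{equation}\label{local}
|h_i|\le1,\qquad|h_i'-1|\le\tfrac1{100},\qquad|\phi''-1|\le\tfrac1{100}\qquad\mbox{for }|s|\le2r_1 .
\end{equation}

Let $\Gamma$ consist of the segments $s=\rho e^{\pm i\alpha}$, $0\le\rho\le\pi\lambda/\sin\alpha$, oriented upwards. We take $\alpha=\pi/2$ for fermions and $\alpha=\pi/3$ for bosons. The image of $\Gamma$ in the $z$ plane winds once around the origin. It meets the positive axis only at $z_0$, so it encloses no bosonic pole. For fermions, $\Xi$ times a product of different $F_l$ is entire. Therefore
\begin{equation}
J(t)\equiv\frac1i\int_\Gamma ds\,\Phi(s)\prod_{j=1}^m(1+t_jh_{l_j})
=2\pi\lambda p_N\,L_N\Big[\prod_{j=1}^m(1+t_jh_{l_j})\Big],
\end{equation}
where $p_n=Z_nz_0^n/\Xi(z_0)$. We define
\begin{equation}
\hat\kappa=\partial_{t_1}\cdots\partial_{t_m}\ln J(t)\big|_{t=0}.
\end{equation}
Then $\hat\kappa\prod_j(v_{l_j}/\lambda)$ equals $\kappa_{l_1\dots l_m}$ for $m\ge2$, and $\bar n_l-f_l$ for $m=1$.

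With $\|t\|=\sum_j|t_j|$ we claim that, on all of $\Gamma$,
\begin{equation}\label{global}
\Big|\Phi\prod_j(1+t_jh_{l_j})\Big|\le\exp\Big(-\frac{\Lambda\rho^2}{8+4\rho}+8\rho\|t\|\Big).
\end{equation}

For fermions $|1+f_iy|^2=1-4v_i\sin^2(\rho/2)$. Hence $|1+f_iy|\le b_i\equiv e^{-2v_i\sin^2(\rho/2)}$, and $b_i\ge1/2$. Each $h_{l_j}$ can be combined with its own factor in $\Phi$:
\begin{equation}
|(1+f_{l_j}y)(1+t_jh_{l_j})|=|1+f_{l_j}y+t_jy|\le b_{l_j}(1+2\rho|t_j|).
\end{equation}
Since $2\sin^2(\rho/2)\ge\rho^2/8$ for $\rho\le\pi$, Eq.~(\ref{global}) follows.

For bosons it suffices by symmetry to treat the upper segment. Let $w=s/\lambda=w'+iw''$. From $y=w\int_0^1e^{\tau w}d\tau$ and ${\rm Im}\,y\ge0$ one finds $\pi/3\le\arg y\le\pi$ and $|y|\le e^{\pi/\sqrt3}|w|$. Thus $|1-f_iy|\ge\sqrt3/2$ and $|h_i|\le8\rho$. The identity $|y|^2=(e^{w'}-1)^2+4e^{w'}\sin^2(w''/2)$ gives $\lambda|y|\ge\rho/2$. As ${\rm Re}(e^{i\alpha}y)\le-|y|/2$, we obtain
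\begin{equation}
{\rm Re}(e^{i\alpha}h_i)=\lambda\,\frac{{\rm Re}(e^{i\alpha}y)-f_i|y|^2/2}{|1-f_iy|^2}
\le-\frac{\lambda|y|}{2(1+f_i|y|)}\le-\frac{\rho}{2(2+\rho)} .
\end{equation}
The same bound holds for the weighted mean $d\,{\rm Re}\,\phi/d\rho$. Integration gives ${\rm Re}\,\phi\le-\rho^2/(8+4\rho)$, which proves Eq.~(\ref{global}).

\subsection{A uniform saddle point estimate}

The next statement is also used in appendix C. {\it Let $0<r\le r_1$, and let $\Gamma_r$ be the part of $\Gamma$ with $\rho\le r$. Let $\chi$ be analytic with $|\chi|\le r^2/200$ for $|s|\le2r$, and put $\psi=\phi+\chi$. Then $\psi'$ has exactly one zero $s_*$ in $|s|\le r$, and $|\psi(s_*)|\le r^2/100$. There is a number $\Lambda_0\ge1$, depending only on $r$, such that for $\Lambda\ge\Lambda_0$ and $|{\cal R}|\le e^{-\Lambda r^2/20}$}
\begin{equation}\label{saddle}
\frac1i\int_{\Gamma_r}e^{\Lambda\psi}ds+{\cal R}=\sqrt{\frac{2\pi}{\Lambda}}\;e^{\Lambda\psi(s_*)+{\cal E}},\qquad|{\cal E}|\le1 .
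\end{equation}
{\it If $\chi$ and ${\cal R}$ depend analytically on parameters, so do $s_*$ and ${\cal E}$.}

Cauchy's estimates and Eq.~(\ref{local}) give $|\psi'(0)|\le r/400$, and $|\psi''-1|\le1/50$ for $|s|\le r$. The map $s\mapsto s-\psi'(s)$ is therefore a contraction of this disc. Its fixed point obeys $|s_*|\le r/300$, and $|\psi(s_*)|\le r^2/200+|s_*|^2\le r^2/100$.

We replace $\Gamma_r$ by the two segments which join its end points to $s_*$. They are longer than $r/2$, and their directions differ from $\pm\alpha$ by at most $\arcsin(1/300)$. On them $\xi=s-s_*$ satisfies
\begin{equation}
{\rm Re}\,\xi^2\le-|\xi|^2/3,\qquad|\psi(s)-\psi(s_*)-\xi^2/2|\le|\xi|^2/100 .
\end{equation}
Replacing $e^{\Lambda[\psi(s)-\psi(s_*)]}$ by $e^{\Lambda\xi^2/2}$ thus changes the integral by at most
\begin{equation}
2\int_0^\infty d\rho\,e^{-\Lambda\rho^2/6}\big(e^{\Lambda\rho^2/100}-1\big)<\frac1{10}\sqrt{\frac{2\pi}{\Lambda}} .
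\end{equation}
Extended to infinity along the same directions, the Gaussian integral equals $i\sqrt{2\pi/\Lambda}$. The extension adds at most $2\int_{r/2}^\infty e^{-\Lambda\rho^2/6}d\rho$, and $|{\cal R}e^{-\Lambda\psi(s_*)}|\le e^{-\Lambda r^2/25}$. For $\Lambda\ge\Lambda_0(r)$ the total relative error is less than $1/2$, which proves Eq.~(\ref{saddle}). Analyticity follows from the implicit function theorem.

\subsection{Large $\Lambda$}

Take $r=r_1$, $\delta=r_1^2/200$ and $\|t\|\le\delta\Lambda$. The number $\hat\kappa$ depends only on those Taylor coefficients of $J$ which are at most linear in each $t_j$. It is therefore unchanged if, on $\Gamma_r$ only, we replace $\prod_j(1+t_jh_{l_j})$ by $e^{\Lambda\chi}$ with $\chi=\sum_jt_jh_{l_j}/\Lambda$. By Eq.~(\ref{local}), $|\chi|\le\delta$.

For $\rho\ge r$ the exponent in Eq.~(\ref{global}) is at most $-\Lambda r\rho(1/9-1/100)\le-\Lambda r\rho/10$. The rest of $\Gamma$ thus contributes $|{\cal R}|\le20(\Lambda r)^{-1}e^{-\Lambda r^2/10}$. After enlarging $\Lambda_0$ to at least $20/r$ we may apply Eq.~(\ref{saddle}) for $\Lambda\ge\Lambda_0$. Let
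\begin{equation}
\hat\kappa^{(0)}=\partial_{t_1}\cdots\partial_{t_m}\Lambda\psi(s_*)\big|_{t=0}.
\end{equation}
Cauchy's estimate on the polydisc $|t_j|\le\delta\Lambda/m$ gives
\begin{equation}\label{cauchy}
|\hat\kappa^{(0)}|\le\Lambda\Big(\frac{m}{\delta\Lambda}\Big)^m,\qquad
|\hat\kappa-\hat\kappa^{(0)}|\le\Big(\frac{m}{\delta\Lambda}\Big)^m .
\end{equation}
The first inequality does not require $\Lambda\ge\Lambda_0$.

We next identify $\hat\kappa^{(0)}$. Stationarity gives $\partial_{t_1}\Lambda\psi(s_*)=h_{l_1}(s_*)$, so $\hat\kappa^{(0)}=0$ for $m=1$. In the local coordinate $\nu=\phi'(s)$ the saddle point equation is $\nu=-\sum_jt_jh'_{l_j}/\Lambda$. For $m\ge2$, Lagrange's inversion formula yields
\begin{equation}
\hat\kappa^{(0)}=\Big(-\frac1\Lambda\Big)^{m-1}\partial_\nu^{m-2}\,
\frac{h'_{l_1}\cdots h'_{l_m}}{\phi''}\bigg|_{\nu=0}.
\end{equation}
Here $h_l'=v_l(z)/v_l$ and $\phi''=D(z)/D$, where the argument indicates the fugacity. Furthermore $\sum_iF_i(z)=N+D\nu/\lambda$, so that $\partial_\nu=(D/\lambda)\partial/\partial N$ with a constant prefactor. After multiplication by $\prod_j(v_{l_j}/\lambda)$ all constant powers of $\lambda$ and $D$ cancel, and Eq.~(\ref{tree}) results. Eq.~(\ref{cauchy}) therefore proves Eqs.~(\ref{main1}) and (\ref{main2}) for $\Lambda\ge\Lambda_0$.

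\subsection{Bounded $\Lambda$}

For $\Lambda<\Lambda_0$ we need a lower bound on $J(0)$. By Eq.~(\ref{logconcave}), $\ln p_n$ is concave in $n$. The distribution $p_n$ has the integer mean $N$ and the variance $D$. Jensen's inequality and the entropy bound for integer variables \cite{CT} give
\begin{equation}
\ln p_N\ge\sum_np_n\ln p_n\ge-\tfrac12\ln[2\pi e(D+\tfrac1{12})].
\end{equation}
Hence $J(0)=2\pi\lambda p_N\ge(1+\Lambda_0)^{-1/2}$.

For $\|t\|\le1/128$, Eq.~(\ref{global}) bounds $|J(t)|$ by a numerical constant. For fermions this is because $\rho\le\pi$. For bosons it is because $D\ge N+f_0^2\ge\lambda^2/2$, that is $\Lambda\ge1/2$. By Schwarz's lemma there is a numerical $\delta'>0$ with $|J(t)/J(0)-1|\le1/2$ for $\|t\|\le\delta'$. Cauchy's estimate now gives $|\hat\kappa|\le(m/\delta')^m$. Together with the first part of Eq.~(\ref{cauchy}) and $\Lambda<\Lambda_0$, this implies Eqs.~(\ref{main1}) and (\ref{main2}) with a larger $C$.

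\section{Proof of Eq.~(\ref{ratio})}

We use the standard induction for polymer partition functions \cite{GK}. Note that $v_l/\lambda\le f_l$. Eq.~(\ref{main2}) for $m=1$ therefore gives $|\bar n_l/f_l-1|\le C/\Lambda$, and $\bar n_l\ge f_l/2$ if $C_1\ge C$. The weights $w_B=\kappa_B/\prod_{i\in B}\bar n_{l_i}$ equal $1$ for $|B|=1$. For $|B|=k\ge2$ they obey $|w_B|\le(2Ck)^k\Lambda^{1-k}$.

For $S\subset\{1,\dots,m\}$ let $Q_S(\eta)=\sum_\pi\prod_{B\in\pi}\eta^{|B|-1}w_B$, summed over the partitions of $S$, with $Q_\emptyset=1$. For the full set, $Q(1)=r_W$. Singling out the block which contains $i\in S$ gives
\begin{equation}
Q_S=Q_{S\setminus i}+\sum_{i\in B\subset S,\ |B|\ge2}\eta^{|B|-1}w_BQ_{S\setminus B}.
\end{equation}
We show by induction on $|S|$ that $|Q_S/Q_{S\setminus i}-1|\le1/2$ for $|\eta|\le\eta_0=2\Lambda/(C_1m)$. The hypothesis for smaller sets implies $|Q_{S\setminus B}|\le2^{|B|-1}|Q_{S\setminus i}|$. With $k^k/(k-1)!\le(2e)^k$ we find
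\begin{equation}
\Big|\frac{Q_S}{Q_{S\setminus i}}-1\Big|\le\sum_{k\ge2}\frac{m^{k-1}}{(k-1)!}(2\eta_0)^{k-1}\frac{(2Ck)^k}{\Lambda^{k-1}}
\le4eC\sum_{k\ge2}\Big(\frac{16eC}{C_1}\Big)^{k-1}\le\frac12
\end{equation}
for a sufficiently large numerical $C_1$.

It follows that $\ln Q$ is analytic and bounded by $m$ for $|\eta|\le\eta_0$. Since $\eta_0\ge2$, the terms of second and higher order in its Taylor series contribute at most $2m/\eta_0^2=C_1^2m^3/(2\Lambda^2)$ at $\eta=1$. The first order term is $\sum_{i<j}w_{\{i,j\}}$. By Eq.~(\ref{main2}) for one and two indices,
\begin{equation}
w_{\{i,j\}}=-\frac{(1+\zeta f_{l_i})(1+\zeta f_{l_j})}{D}+O(\Lambda^{-2})
\end{equation}
with a numerical constant. This proves Eq.~(\ref{ratio}).

\section{Proof of Eq.~(\ref{interacting})}

The projection on $N$ particles requires $\Xi(z,U)$ on the whole circle $|z|=z_0$. The bound (\ref{gcbound}) covers only a neighbourhood of $z_0$, and near $-z_0$ even the free partition function can vanish. We therefore first prove
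\begin{equation}\label{arc}
|\Xi(z_0e^{i\theta},U)|\le\Xi(z_0,0)\exp\big[-D\sin^2(\theta/2)+36\beta|U|\,\|V\|\big].
\end{equation}
This holds for real $\theta$, complex $U$ and any number-conserving two-particle interaction with operator norm $\|V\|$.

Let $K=H_0-\mu{\cal N}$ and $V(\tau)=e^{\tau K}Ve^{-\tau K}$. The term of order $k$ in Dyson's series for $\Xi(z_0e^{i\theta},U)/\Xi(z_0,0)$ is $(-U)^k$ times an integral over $\beta\ge\tau_1\ge\dots\ge\tau_k\ge0$. Its integrand is
\begin{equation}
\big\langle e^{i\theta\sum_in_i}\,d(\{n\})\big\rangle,\qquad
d(\{n\})=\langle\{n\}|V(\tau_1)\cdots V(\tau_k)|\{n\}\rangle ,
\end{equation}
where the $n_i\in\{0,1\}$ are independent with means $f_i$. Each $V(\tau)$ is quartic in the field operators, so $d$ is a multilinear polynomial of degree at most $2k$ in the $n_i$. H\"older's inequality for the trace norm gives
\begin{equation}
\langle|d|\rangle\le\frac{\|e^{-(\beta-\tau_1)K}Ve^{-(\tau_1-\tau_2)K}\cdots Ve^{-\tau_kK}\|_1}{\Xi(z_0,0)}\le\|V\|^k .
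\end{equation}

We now combine partial resampling with polynomial extrapolation, a device from the analysis of Boolean functions (see e.g.\ Ref.~\cite{EI}). Independently for each $i$, let $n_i'=n_i$ with probability $p$, and let $n_i'$ be an independent copy of $n_i$ otherwise. Put
\begin{equation}
\Pi(p)=\big\langle e^{i\theta\sum_in'_i}\,d(\{n\})\big\rangle .
\end{equation}
Averaging first over $\{n\}$ at fixed $\{n'\}$ replaces $n_i$ in $d$ by $pn_i'+(1-p)f_i$. Thus $\Pi$ is a polynomial of degree at most $2k$.

Averaging first over $\{n'\}$ instead replaces the exponential by $\prod_i(1-q_i+q_ie^{i\theta})$, with $q_i=pn_i+(1-p)f_i$. By concavity $q_i(1-q_i)\ge(1-p)v_i$, so this product has modulus at most $e^{-2(1-p)D\sin^2(\theta/2)}$. It follows that
\begin{equation}
|\Pi(p)|\le\|V\|^ke^{-D\sin^2(\theta/2)}\qquad\mbox{for }0\le p\le1/2 .
\end{equation}
By the extremal property of the Chebyshev polynomials, $|\Pi(1)|$ exceeds this bound at most by the factor $T_{2k}(3)\le36^k$. The time integration gives $\beta^k/k!$, and the sum over $k$ yields Eq.~(\ref{arc}).

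We return to the lattice model. The one-particle energies are bounded and the filling stays away from $0$ and $1$. Hence $\mu$ is bounded and every $v_i$ is bounded away from zero. The ratios $\Omega/D$ and $\|V\|/D$ are therefore bounded independently of $\Omega$ and $N$.

We apply Eq.~(\ref{gcbound}) to $W=UV-s{\cal N}/\beta$. The term of order $k$ is a homogeneous polynomial in $U$ and $s$, so its bound extends from real to complex values with a larger $C_3$. There are thus $r\le r_1$ and $U_1>0$, independent of $\Omega$ and $N$, such that
\begin{equation}
D\chi(s,U)\equiv\ln\frac{\Xi(z_0e^s,U)}{\Xi(z_0e^s,0)}
\end{equation}
is analytic and bounded by $\Omega$ for $|s|\le2r$ and $|U|\le U_1$. It vanishes at $U=0$, so $|\chi|\le\Omega|U|/(DU_1)$ by Schwarz's lemma.

We choose $U_0\le U_1$, again independent of $\Omega$ and $N$, such that $|\chi|\le r^2/200$ and $36\beta|U|\,\|V\|\le Dr^2/10$ for $|U|\le U_0$. Cauchy's formula reads
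\begin{equation}
\frac{2\pi z_0^NZ_N(U)}{\Xi(z_0,0)}=\frac1i\int_{\Gamma_r}e^{D(\phi+\chi)}ds+{\cal R},
\end{equation}
where ${\cal R}$ is the contribution of $r\le|\theta|\le\pi$. Since $\sin^2(r/2)\ge r^2/5$, Eq.~(\ref{arc}) gives $|{\cal R}|\le2\pi e^{-Dr^2/10}$. For large $\Omega$ we may therefore apply Eq.~(\ref{saddle}) with $\Lambda=D$. With $z_*=z_0e^{s_*}$ this is Eq.~(\ref{interacting}).

Up to a term independent of $U$, $\ln Z_N(U)$ equals $D\psi(s_*)+{\cal E}$, whose modulus is at most $Dr^2/100+1\le\Omega$. Cauchy's estimate then gives the stated bound on the coefficients.

\end{document}
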